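\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Herman's invariant tori conjecture fails for reversible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the 1960s, the KAM theorems for Hamiltonian systems have come with counterparts for reversible systems. Recently, Yuan proved Herman's conjecture: a Diophantine elliptic fixed point of an analytic symplectic map is always accumulated by invariant tori of positive total measure. In this paper we show that this theorem has no reversible counterpart. For every $d\ge4$ and every non--resonant $\omega\in\R^d$, we construct an entire reversible vector field on $\R^{2d}$ with an elliptic equilibrium of frequency $\omega$, such that almost every orbit leaves a fixed neighborhood of the equilibrium. For $d\ge6$ we construct such a field which is also divergence--free and formally integrable, has no quasi--periodic $d$--torus, and sends almost every point to infinity. Finally, we deduce the corresponding results for maps.
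\end{abstract}

\section{Introduction}

A basic problem on small oscillations is whether the quasi--periodic motions of the linearized system survive the nonlinear terms. KAM theory says that most of them do, provided the frequencies depend on the amplitudes in a non--degenerate way. This hypothesis can be hard to check, and one would like to know when an arithmetic condition on the linear part can replace it.

Identify $\R^{2d}$ with $\C^d$ through $z_j=q_j+ip_j$. A vector field $X$ has an \emph{elliptic equilibrium of frequency} $\omega\in\R^d$ at the origin if its equations of motion read
\begin{equation}\label{ell}
\dot z_j=X_j(z)=i\omega_jz_j+O(|z|^2),\qquad 1\le j\le d .
\end{equation}
The vector $\omega$ is \emph{non--resonant} if $k\cdot\omega\ne0$ for all $k\in\Z^d\setminus\{0\}$. It is \emph{Diophantine} if $|k\cdot\omega|\ge\gamma|k|^{-\tau}$ for all such $k$ and some $\gamma,\tau>0$. A \emph{Kronecker $n$--torus} is the image of a continuous injection $\Phi\colon\T^n\to\R^{2d}$ which conjugates a linear flow with non--resonant frequency to the flow of $X$.

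In 1998, Herman \cite{He} conjectured that every neighborhood of a Diophantine elliptic fixed point of a real--analytic symplectic map contains a positive measure set of invariant Lagrangian tori. For Hamiltonian flows with $d=2$ this goes back to R\"ussmann \cite{Ru}, and partial results in any dimension were obtained by Eliasson, Fayad and Krikorian \cite{EFK1}. The conjecture has now been proved by Yuan \cite[Theorem 1.1 and Corollary 1.3]{Yu}, both for maps and for Hamiltonian flows.

The second classical setting of KAM theory is that of \emph{reversible} fields, namely those satisfying
\begin{equation}\label{rev}
X(\bar z)=-\overline{X(z)} .
\end{equation}
This means that the involution $(q,p)\mapsto(q,-p)$ reverses the direction of time. Moser \cite{Mo} and Bibikov and Pliss \cite{BP} found that this symmetry can replace the symplectic structure in the construction of invariant tori. The two theories have since developed in parallel, including under R\"ussmann's weak non--degeneracy condition (see \cite{Se,BHS}, and \cite{St} for non--degenerate holomorphic fields). It is therefore natural to ask whether a Diophantine elliptic equilibrium of an analytic reversible field is always accumulated by a positive measure set of invariant tori.

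\medskip
\emph{We answer this question in the negative, even for fields which are both reversible and volume--preserving.}
\medskip

The closest earlier examples are Hamiltonian. In the $C^\infty$ class, counterexamples were built near a Lagrangian torus in \cite{EFK2}, and near an equilibrium by Fayad and Saprykina \cite{FS}. From \cite{EFK2} we take the idea of freezing frequencies on overlapping intervals of values of a conserved quantity. Farr\'e and Fayad \cite{FF} gave entire examples near tori with Liouville frequency. We use, as they do, a polynomial curve of frequencies and the large oscillations produced when this curve crosses a resonance. Si constructed an analytic Hamiltonian in twelve degrees of freedom with a Diophantine Lagrangian \emph{torus} near which the KAM tori have measure zero. We know this example through the account in \cite[\S1.2]{Yu}, which points out that an identity between the Taylor series of the frequencies need not hold between the frequencies themselves. The same phenomenon is at work below. The present examples concern an analytic Diophantine \emph{equilibrium}, where Yuan's theorem rules out any Hamiltonian counterexample.

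Our construction runs as follows. Three oscillators rotate with frequencies
\[
\Omega(u)=(\omega_1,\ \omega_2+u,\ \omega_3+u^2),
\]
where $u$ is a conserved product of actions. They drive an auxiliary variable, whose response is fed into the frequency of one more oscillator. The mean shift of that frequency is exactly a series of fractions with denominators $k\cdot\Omega(u)-\lambda$, for a constant $\lambda$. We use only denominators without real zeros. Their complex zeros are so numerous that the series can equal $1$ on an interval and $0$ outside a slightly larger one, while its coefficients decay faster than any exponential. Thus cut--off functions become available in the analytic class.

That series of simple fractions can fail to be quasi--analytic was discovered by Wolff \cite{Wo} and Denjoy \cite{De}; see \cite{Sib}, and \cite{MS} for the link with small divisors. We need a version with prescribed poles, which we prove by Runge's method of shifting poles.

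\subsection{Main results}
The paper contains three results.
\begin{itemize}
\item[$(i)$] In \textbf{Theorem \ref{T1}}, for $d\ge4$ and any non--resonant frequency, we construct an entire reversible field for which the orbits staying in a fixed neighborhood of the equilibrium fill a null set. No hypothesis is made on the regularity or the dynamics of the invariant sets excluded in this way.
\item[$(ii)$] In \textbf{Theorem \ref{T2}}, for $d\ge6$, we construct a divergence--free example in which almost every orbit tends to infinity and there is no Kronecker $d$--torus.
\item[$(iii)$] In \textbf{Corollary \ref{Cor}}, we obtain reversible counterexamples for maps of $\R^{2n}$, $n\ge3$, and volume--preserving ones for $n\ge5$.
\end{itemize}

\subsection{Notations and set up}
We write $\T=\R/2\pi\Z$ and $|k|=\sum|k_j|$, and we denote by $\langle g\rangle$ the mean of a function $g$ on a torus. Polar coordinates are $z_j=\sqrt{I_j}\,e^{i\theta_j}$. The closed unit polydisc is $\Delta=\{z:\max_j|z_j|\le1\}$. ``Null'' and ``almost every'' refer to Lebesgue measure.

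Let $\cE$ be the algebra of entire power series in $(z,\bar z)$ with real coefficients. If $P\in\cE$, then $P(\bar z)=\overline{P(z)}$, and both $\Re P$ and $i\Im P$ belong to $\cE$. A field with components in $i\cE$ satisfies \eqref{rev}; we call it an \emph{entire reversible field}. A map $f$ is reversible if $\overline{f(\bar z)}=f^{-1}(z)$.

A family $(c_k)$ indexed by a subset of $\Z^3$ is \emph{rapidly decreasing} if $\sum|c_k|R^{|k|}<\infty$ for every $R$. Equivalently, $|c_k|^{1/|k|}\to0$ as $|k|\to\infty$. In that case $(|c_k|^{1/2})$ is rapidly decreasing too.

Recall that if $\nu$ is Diophantine and $g$ is smooth with $\langle g\rangle=0$, then $\nu\cdot\partial_\theta S=g$ has a unique smooth solution of zero mean, obtained by dividing Fourier coefficients.

\subsection{General remarks}
\begin{itemize}
\item[1.] Replacing $X$ by $\varepsilon^{-1}X(\varepsilon\,\cdot)$, one makes the examples as close as desired to their linear part on any given complex ball.
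\item[2.] We take for $u$ a product of actions because a Fourier harmonic then becomes a polynomial in $(z,\bar z)$ after multiplication by a power of $u$. The resulting frequency map is not a gradient: $\Omega_2$ depends on $I_1$, while $\Omega_1$ is constant. This is where the construction leaves the Hamiltonian class.
\item[3.] We do not treat flows with $d\le3$, and we do not claim that the dimensions in the volume--preserving statements are the smallest possible.
\end{itemize}

\section{Statement of the theorems}

\subsection{Assumptions}\label{ass}
Let $\omega\in\R^d$ be non--resonant. In particular, $\omega$ may be any Diophantine vector.

\subsection{Reversible flows}
\begin{theorem}\label{T1}
Under the assumptions in \S\ref{ass}, let $d\ge4$. There is an entire reversible field of the form \eqref{ell} such that the orbit of almost every point of $\Delta$ leaves $\Delta$, both in forward and in backward time. In particular, the union of all invariant sets contained in $\Delta$ is null.
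\end{theorem}

\subsection{Reversible and volume--preserving flows}
\begin{theorem}\label{T2}
Under the assumptions in \S\ref{ass}, let $d\ge6$. There is an entire reversible field $X$ of the form \eqref{ell}, divergence--free and complete, with the following properties.
\begin{itemize}
\item[$(a)$] For almost every $z(0)\in\R^{2d}$, one has $\displaystyle\liminf_{|t|\to\infty}|z(t)|/|t|>0$.
\item[$(b)$] Every Kronecker torus of $X$ has dimension at most $d-1$.
\item[$(c)$] With $u=|z_1z_2z_3|^2$, the field $X$ is formally conjugate at $0$ to
\[
\dot z_2=i(\omega_2+u)z_2,\qquad \dot z_3=i(\omega_3+u^2)z_3,\qquad \dot z_j=i\omega_jz_j\quad(j\ne2,3).
\]
\end{itemize}
\end{theorem}

\subsection{Maps}
\begin{corollary}\label{Cor}
Let $\rho\in\R^n$ be such that $(1,\rho)$ is non--resonant.
\begin{itemize}
\item[$(a)$] If $n\ge3$, there are a real--analytic reversible local diffeomorphism $f$ of $\R^{2n}$, with $f(0)=0$ and $Df(0)=\operatorname{diag}(e^{2\pi i\rho_j})$, and a neighborhood $U$ of $0$, such that the forward orbit of almost every point of $U$ leaves $U$.
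\item[$(b)$] If $n\ge5$, one can take for $f$ a volume--preserving diffeomorphism of $\R^{2n}$ such that $|f^m(z)|\to\infty$ as $|m|\to\infty$, for almost every $z$.
\end{itemize}
\end{corollary}

Multiplying a field by a non--zero real constant affects none of the dynamical conclusions. In the dynamical arguments we therefore assume
\[
\omega_1=1 .
\]
The effect of this normalization on Theorem \ref{T2}$(c)$ is dealt with in Appendix \ref{app}.

\section{Some preliminary facts}\label{prel}

Fix real numbers $\lambda$ and $\kappa>0$, and set
\begin{equation}\label{Dk}
\Omega(u)=(1,\ \omega_2+u,\ \omega_3+u^2),\qquad D_k(u)=k\cdot\Omega(u)-\lambda\qquad(k\in\Z^3),
\end{equation}
\[
\cK=\{k\in\Z^3:\ k_3\ge2\ \text{ and }\ D_k(u)\ge1\ \text{ for all }u\in\R\}.
\]
(The number $\kappa$ is used only in Appendix \ref{app}.)

\begin{lemma}\label{dio}
The vector $\Omega(u)$ is Diophantine for almost every $u\in\R$.
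\end{lemma}
\begin{proof}
Let $k\ne0$. If $k_2=k_3=0$, then $|k\cdot\Omega(u)|\ge1$. Otherwise $k\cdot\Omega$ is a polynomial of degree one or two, with leading coefficient of modulus at least $1$. Hence $\{u:|k\cdot\Omega(u)|<|k|^{-8}\}$ has measure at most $4|k|^{-4}$. These bounds are summable over $\Z^3\setminus\{0\}$. We conclude by the Borel--Cantelli lemma, after discarding the countably many zeros of the polynomials $k\cdot\Omega$.
\end{proof}

We now introduce the functions which will occur as frequency shifts.

\begin{definition}
A \emph{divisor series} $\psi$ consists of a real entire function $b(u)=\sum b_ju^j$ and real affine functions $a_k(u)=a_k'+a_k''u$, $k\in\cK$, such that
\[
\|\psi\|_R:=\sum_{j\ge0}|b_j|R^j+\sum_{k\in\cK}|a_k|R^{|k|}<\infty\qquad\text{for all }R\ge1,
\]
where $|a_k|=|a_k'|+|a_k''|$. Its value at $u\in\R$ is
\begin{equation}\label{sum}
\psi(u)=b(u)+\sum_{k\in\cK}\frac{u^{3|k|}a_k(u)}{D_k(u)} .
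\end{equation}
\end{definition}

With these norms, divisor series form a Fr\'echet space $\cB$. Since $D_k\ge1$ on $\R$, we have $|\psi(u)|\le\|\psi\|_R$ with $R=\max(1,|u|)^4$. Thus evaluation at $u$ is continuous on $\cB$. Note that $\psi(0)=b(0)$.

The right--hand side of \eqref{sum} also defines a formal series $\mathrm T\psi\in\R[[u]]$. Each coefficient of $\mathrm T\psi$ involves finitely many $k$, so it is a continuous linear functional on $\cB$.

\begin{proposition}[Cut--off series]\label{cut}
Let $0<\epsilon<\alpha<\beta$. There is $\chi\in\cB$ such that
\[
\chi=1\ \text{ on }[\alpha,\beta],\qquad \chi=0\ \text{ on }\R\setminus(\alpha-\epsilon,\beta+\epsilon),\qquad \mathrm T\chi=0 .
\]
\end{proposition}

The proof needs two lemmas. For $n\ge2$, let $Z_n\subset\C$ be the set of zeros of the polynomials $D_k$ with $k\in\cK$ and $k_3=n^{10}$. If $\tau$ is such a zero, it is not real, and
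\begin{equation}\label{fact}
D_k(u)=k_3(u-\tau)(u-\bar\tau).
\end{equation}

\begin{lemma}[Zeros of the divisors]\label{zeros}
Let $B>0$ and $n\ge\max\{6,2B+2\}$.
\begin{itemize}
\item[$(i)$] If $\tau\in Z_n$ and $|\tau|\le B+1$, the corresponding $k$ satisfies $|k|\le C_0n^{10}$, where $C_0$ depends only on $B,\omega,\lambda$. In particular there are finitely many such $\tau$.
\item[$(ii)$] If $|\zeta|\le B$, there are $n^{10}$ points of $Z_n$ within distance $n^{-3}$ of $\zeta$ whose mutual distances are at least $n^{-11}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(i)$ follows by comparing coefficients in \eqref{Dk} and \eqref{fact}.

For $(ii)$, put $K=n^{10}$ and $\ell=n^{-3}$. When $k_3=K$,
\[
D_k(u)=K\big((u-\xi)^2+\sigma\big),\qquad \xi=-\frac{k_2}{2K},\qquad \sigma=\frac{k_1+k_2\omega_2+K\omega_3-\lambda}{K}-\xi^2 .
\]
Thus $\xi$ runs through $\frac1{2K}\Z$ and, for each $\xi$, the number $\sigma$ runs through a coset of $\frac1K\Z$.

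Write $\zeta=x+iy$. Since $Z_n$ is invariant under conjugation, we may assume $y\ge0$. The interval $[x,x+\ell/2]$ contains at least $K\ell=n^7$ values of $\xi$. The interval $[(y+\ell/4)^2,(y+\ell/2)^2]$ has length at least $3\ell^2/16$. For each $\xi$ it therefore contains at least $\lfloor 3n^4/16\rfloor\ge n^3$ values of $\sigma$.

For these pairs, $\min_\R D_k=K\sigma\ge n^4/16\ge1$. Hence $\xi+i\sqrt\sigma$ belongs to $Z_n$, and it lies within $\ell$ of $\zeta$. Two such points with different $\xi$ are at least $1/(2K)$ apart. Two with the same $\xi$ are at least $1/(2K(B+1))\ge n^{-11}$ apart, because $\sqrt\sigma\le B+1$.
\end{proof}

For a compactly supported complex measure $\mu$ on $\C$, let $\|\mu\|$ be its total variation and put $\widehat\mu(u)=\int\frac{d\mu(\zeta)}{u-\zeta}$.

\begin{lemma}[Shifting the poles]\label{shift}
Let $B,n$ be as in Lemma \ref{zeros}. Let $\mu$ be supported in a compact set $Q\subset\{|\zeta|\le B\}$, and let $Q'$ be the closed $n^{-2}$--neighborhood of $Q$. There are numbers $c_\tau\in\C$ and a measure $\mu'$ supported in $Q'$ such that
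\[
\widehat\mu(u)=\sum_{\tau\in Z_n\cap Q'}\frac{c_\tau}{u-\tau}+\widehat{\mu'}(u)\qquad(u\notin Q'),
\]
\[
\sum_\tau|c_\tau|\le n^{9n^{10}}\|\mu\|,\qquad \|\mu'\|\le2^{-n^{10}}\|\mu\| .
\]
\end{lemma}
\begin{proof}
Put $p=n^{10}$. For $\zeta\in Q$, choose points $\tau_1,\dots,\tau_p$ as in Lemma \ref{zeros}$(ii)$. Only finitely many tuples can occur. Taking the first admissible one in a fixed list makes the choice a Borel function of $\zeta$.

Let $P(v)=\prod_j(v-\tau_j)$, and let $L_1,\dots,L_p$ be the Lagrange polynomials of these nodes. For $u\notin Q'$ we have Hermite's identity
\begin{equation}\label{herm}
\frac1{u-\zeta}=\sum_{j=1}^p\frac{L_j(\zeta)}{u-\tau_j}+r(u),\qquad r(u)=\frac{P(\zeta)}{(u-\zeta)P(u)} .
\end{equation}
Indeed, for fixed nodes, $v\mapsto\frac{P(u)-P(v)}{(u-v)P(u)}$ is a polynomial of degree $p-1$ which equals $1/(u-\tau_j)$ at $v=\tau_j$.

By Lemma \ref{zeros}, $|L_j(\zeta)|\le n^{8(p-1)}$. Hence $\sum_j|L_j(\zeta)|\le n^{9p}$.

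The function $r$ is holomorphic for $|u-\zeta|>n^{-3}$ and vanishes at infinity. Therefore
\[
r(u)=\frac1{2\pi i}\oint_{|v-\zeta|=n^{-2}}\frac{r(v)\,dv}{u-v}\qquad(u\notin Q').
\]
This is the Cauchy transform of a measure supported in $Q'$, of total variation at most
\[
\Big(\frac{n^{-3}}{n^{-2}-n^{-3}}\Big)^p=(n-1)^{-p}\le2^{-p}.
\]
It remains to integrate \eqref{herm} against $d\mu(\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cut}]
Let $\Gamma$ be the circle with diameter $[\alpha-\epsilon/2,\beta+\epsilon/2]$. Define
\[
\mathcal A=\{\operatorname{dist}(\cdot,\Gamma)\le\epsilon/4\},\qquad \mathcal U=\{\operatorname{dist}(\cdot,\Gamma)\ge\epsilon/2\}.
\]
On $\mathcal U$, let $h$ be $1$ inside $\Gamma$ and $0$ outside. The set $\{h=1\}$ contains $[\alpha,\beta]$. The set $\{h=0\}$ contains $\R\setminus(\alpha-\epsilon,\beta+\epsilon)$ and the disc $\{|u|\le\alpha-\epsilon\}$. Every $\tau\in\mathcal A$ satisfies $\alpha-\epsilon\le|\tau|\le B:=\beta+\epsilon$.

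\step{Step 1: A series of simple fractions.}
Choose an integer $n_0\ge\max\{6,2B+2\}$ with $\sum_{n\ge n_0}n^{-2}\le\epsilon/4$. Let $\mu_{n_0}$ be the measure $-\frac{d\zeta}{2\pi i}$ on $\Gamma$, so that $\widehat\mu_{n_0}=h$ on $\mathcal U$.

Apply Lemma \ref{shift} successively for $n=n_0,n_0+1,\dots$, with $\mu_{n+1}=\mu_n'$. All supports and all poles stay in $\mathcal A$. We get $\|\mu_n\|\le Ce^{-2cn^{11}}$ for some $C,c>0$. Since $n^{10}\log n=o(n^{11})$, the coefficients $c_{n,\tau}$ produced at step $n$ satisfy
\begin{equation}\label{decay}
\sum_\tau|c_{n,\tau}|\le C'e^{-cn^{11}} .
\end{equation}
On $\mathcal U$ we have $|\widehat\mu_n|\le4\|\mu_n\|/\epsilon\to0$. Hence, with uniform convergence on $\mathcal U$,
\begin{equation}\label{wolff}
h(u)=\sum_{n\ge n_0}\ \sum_{\tau\in Z_n\cap\mathcal A}\frac{c_{n,\tau}}{u-\tau}.
\end{equation}

\step{Step 2: Conversion into a divisor series.}
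Let $\tau\in\mathcal A$ be a zero of $D_k$, $k\in\cK$, and let $w\in\C$. For real $u$, the geometric sum and \eqref{fact} give
\[
\Re\frac w{u-\tau}=-\sum_{j<3|k|}\Re\big(w\tau^{-j-1}\big)u^j+\frac{u^{3|k|}\;k_3\Re\big(w\tau^{-3|k|}(u-\bar\tau)\big)}{D_k(u)} .
\]
The right--hand side is a divisor series. Its norm $\|\cdot\|_R$ is at most $|w|\,C_R^{|k|}$, where $C_R$ depends only on $R,\alpha,\beta,\epsilon$.

Take $w=c_{n,\tau}$ and sum over $n$ and $\tau$. By \eqref{decay} and Lemma \ref{zeros}$(i)$, the sum converges in $\cB$ to some $\chi$. By \eqref{wolff}, $\chi=h$ on $\mathcal U\cap\R$.

Finally, the $j$--th coefficient of $\mathrm T\chi$ is $-\Re\sum c_{n,\tau}\tau^{-j-1}$. It vanishes, because the series \eqref{wolff} converges uniformly to zero on a disc centered at $0$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{T1}}
It is enough to treat $d=4$, since one can add uncoupled oscillators $\dot z_j=i\omega_jz_j$. We use \S\ref{prel} with $\lambda=0$, and we write
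\[
u=I_1I_2I_3I_4,\qquad \theta=(\theta_1,\theta_2,\theta_3).
\]

\step{Step 1: Choice of the frequency shift.}
Choose a strictly decreasing sequence $u_m\to0$, $m\ge0$, such that $u_0>1$ and $\omega_2+u_m=p_m/q_m$ with integers $p_m$ and $q_m\ge1$. Put
\[
h_m=(-p_m,q_m,0),\qquad f_{h_m}=e^{-|h_m|^2}.
\]
The vectors $h_m$ are distinct, and $h_m\cdot\Omega(u)=q_m(u-u_m)$.

Choose $\epsilon_m>0$ so small that the intervals $N_m=(u_m-\epsilon_m,u_m+\epsilon_m)$ have disjoint closures in $(0,\infty)$ and
\begin{equation}\label{gap}
f_{h_m}u^{2|h_m|}>4\,|h_m\cdot\Omega(u)|\qquad(u\in N_m).
\end{equation}
For $m\ge1$, let $J_m$ be the closed interval between $N_m$ and $N_{m-1}$. The intervals $N_m$ and $J_m$ together cover $(0,1]$.

By Proposition \ref{cut}, there is $\chi_m\in\cB$ equal to $1$ on $J_m$ and to $0$ outside $N_m\cup J_m\cup N_{m-1}$. Pick $\delta_m\in\R$ with
\[
\omega_4+\delta_m\in\Q,\qquad |\delta_m|\,\|\chi_m\|_m\le2^{-m}.
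\]
Then $\psi=\sum_{m\ge1}\delta_m\chi_m$ converges in $\cB$. Let $b$ and $(a_k)$ be its data. We have $b(0)=0$ and
\begin{equation}\label{rat}
\omega_4+\psi(u)=\omega_4+\delta_m\in\Q\qquad(u\in J_m).
\end{equation}

\step{Step 2: Construction of the vector field.}
For $k\in\cK$, put $f_k=|a_k|^{1/2}$ and $g_k=a_k/f_k$, with $g_k=0$ if $a_k=0$. Let $\cK'=\cK\cup\{h_m:m\ge0\}$. No two elements of $\cK'$ are opposite. The families $(f_k)_{k\in\cK'}$ and $(|g_k|)_{k\in\cK}$ are rapidly decreasing.

For a parameter $s\in\R^8$, to be chosen in Step 4, define the real functions
\begin{align*}
F&=\sum_{k\in\cK'}f_k\,u^{2|k|}\sin(2k\cdot\theta),\\
G&=-4\sum_{k\in\cK}g_k(u)\,u^{|k|}\cos(2k\cdot\theta),\\
C&=u\,\Im\exp\Big(u\sum_{j=1}^4\big(s_je^{2i\theta_j}+s_{j+4}e^{-2i\theta_j}\big)\Big).
\end{align*}
Since $ue^{2i\theta_j}=z_j^2\prod_{l\ne j}I_l$, the function $u^{|k|}e^{2ik\cdot\theta}$ is a monomial in $(z,\bar z)$ of degree $8|k|$ with coefficient $1$. Hence $G$, $iF/u$ and $iC/u$ belong to $\cE$. As $I_2$ and $I_4$ divide $u$, the equations
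\begin{equation}\label{X1}
\begin{aligned}
\dot z_1&=iz_1,\\
\dot z_2&=\Big(i\Omega_2(u)+\frac F{2I_2}\Big)z_2,\\
\dot z_3&=\Big(i\Omega_3(u)-\frac F{2I_2}-\frac C{2I_4}\Big)z_3,\\
\dot z_4&=\Big(i\big(\omega_4+b(u)+I_2G\big)+\frac C{2I_4}\Big)z_4
\end{aligned}
\end{equation}
define an entire reversible field of the form \eqref{ell}.

The functions $I_1$ and $u$ are conserved. On $\{u>0\}$ we use the coordinates $(I_1,u,I_2,I_4,\theta,\theta_4)$, in which the remaining equations are
\begin{equation}\label{red}
\dot\theta=\Omega(u),\qquad \dot I_2=F(u,\theta),\qquad \dot\theta_4=\omega_4+b(u)+I_2\,G(u,\theta),
\end{equation}
\begin{equation}\label{drift}
\dot I_4=C(u,\theta,\theta_4).
\end{equation}
The system \eqref{red} does not involve $I_1$, $I_4$ or $s$. If $I_2$ is allowed to take any real value, its solutions exist for all time. We denote its initial data by $\mathsf p=(u,I_2,\theta,\theta_4)$.

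By Lemma \ref{dio}, we may discard a null set and assume that $0<u\le1$ and that $\Omega(u)$ is Diophantine.

\step{Step 3: Escape for $u\in N_m$.}
The smooth even function
\[
Y(\theta)=-\sum_{k\in\cK'}f_k\,u^{2|k|}\,\frac{\cos(2k\cdot\theta)}{2\,k\cdot\Omega(u)}
\]
solves $\Omega\cdot\partial_\theta Y=F$. Hence $y=I_2-Y(\theta)$ is constant along \eqref{red}.

Suppose that a forward orbit stays in $\Delta$. Since $\{\theta(t):t\ge0\}$ is dense in $\T^3$, we get $0\le y+Y\le1$ on $\T^3$. So all Fourier coefficients of $Y$ have modulus at most $1$. The coefficient of $e^{2ih_m\cdot\theta}$ is $-f_{h_m}u^{2|h_m|}/(4h_m\cdot\Omega(u))$. By \eqref{gap}, this is impossible when $u\in N_m$.

\step{Step 4: Escape for $u\in J_m$.}
Orthogonality of the cosines gives $\langle G\rangle=0$ and
\[
\big\langle b(u)+(y+Y)G\big\rangle=b(u)+\sum_{k\in\cK}\frac{f_k\,g_k(u)\,u^{3|k|}}{D_k(u)}=\psi(u).
\]
Let $S$ be the solution of zero mean of
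\[
\Omega\cdot\partial_\theta S=b(u)+(y+Y)G-\psi(u).
\]
It is smooth, odd, and $\pi$--periodic in each angle. By \eqref{rat}, the angle $\theta_4-S(\theta)$ turns at a constant rational speed $p/q$. This has two consequences.

First, the curve $(\theta,\theta_4)(t)$ is the image of an orbit of a linear flow under a homeomorphism of $\T^4$. So it is equidistributed with respect to a probability measure $\mu_{\mathsf p}$, which does not depend on $s$. Secondly, the angle
\[
\Theta=q\big(\theta_4-S(\theta)\big)-p\,\theta_1
\]
is constant along the orbit; we denote its value by $\Theta(\mathsf p)$.

Set $\gamma(\mathsf p,s)=\int C\,d\mu_{\mathsf p}$. This is the limit of the time averages of $C$, so it is a Borel function of $(\mathsf p,s)$. It is real--analytic in $s$. By \eqref{drift}, a forward orbit can stay in $\Delta$ only if $\gamma(\mathsf p,s)=0$.

Suppose that $\gamma(\mathsf p,\cdot)$ vanishes identically. Its Taylor coefficients then give
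\[
\int\sin\big(2l\cdot(\theta,\theta_4)\big)\,d\mu_{\mathsf p}=0\qquad\text{for all }l\in\Z^4 .
\]
On $\T^4$, the function $\sin2\Theta$ is smooth, odd, and $\pi$--periodic in each angle. It is therefore a uniformly convergent series of these sines, and
\[
\sin2\Theta(\mathsf p)=\int\sin2\Theta\,d\mu_{\mathsf p}=0 .
\]
For given $(u,I_2,\theta)$, this holds for only finitely many $\theta_4$.

Thus, for almost every $\mathsf p$ with $u\in\bigcup J_m$, the function $\gamma(\mathsf p,\cdot)$ is not identically zero, and its zero set in $\R^8$ is null. By Fubini's theorem, we can fix $s$ such that $\gamma(\mathsf p,s)\ne0$ for almost every such $\mathsf p$.

\step{Step 5: Conclusion.}
By Steps 3 and 4, if the forward orbit of a point stays in $\Delta$, then either $u=0$ or $\mathsf p$ belongs to a fixed null set. Such points form a null subset of $\R^8$. Since $\mathsf p$ does not involve $I_1$, they also meet the hypersurface $\{I_1=1\}$ in a null subset of it. The statement for backward orbits follows from reversibility. \qed

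\subsection{Proof of Theorem \ref{T2}}
We now use \S\ref{prel} with $\lambda=\omega_4$, and we write
\[
u=I_1I_2I_3,\qquad \nu(u)=(\Omega(u),\omega_4)\in\R^4 .
\]

\step{Step 1: Choice of the frequency shifts.}
For $m\in\Z$, let $J_m=[2^m,2^{m+1}]$. Let $\chi_m$ be given by Proposition \ref{cut} with $[\alpha,\beta]=J_m$ and $\epsilon=2^{m-2}$. It vanishes on $J_{m'}$ whenever $|m'-m|\ge2$.

Put $j(m)=5$ for even $m$ and $j(m)=6$ for odd $m$. Since $\omega_4$ is irrational, we can pick $\delta_m$ with
\[
\omega_{j(m)}+\delta_m\in\Z+\omega_4\Z,\qquad |\delta_m|\,\|\chi_m\|_{|m|+1}\le2^{-|m|}.
\]
For $j=5,6$, let $\psi_j=\sum_{j(m)=j}\delta_m\chi_m\in\cB$, with data $b_j$ and $(a_{j,k})$. Then $\mathrm T\psi_j=0$, so $b_j(0)=0$, and
\begin{equation}\label{res}
\omega_{j(m)}+\psi_{j(m)}(u)\in\Z+\omega_4\Z\qquad(u\in J_m).
\end{equation}

\step{Step 2: Construction of the vector field.}
For $k\in\cK$, write $k_j^\pm=\max(\pm k_j,0)$ and consider the monomials
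\[
e_k=\prod_{j=1}^3z_j^{k_j^+}\bar z_j^{\,k_j^-},\qquad \tilde e_k=e_k\prod_{j=1}^3I_j^{3|k|-|k_j|}.
\]
They satisfy $\bar e_k\tilde e_k=u^{3|k|}$, and their degrees are $O(|k|)$. Put $f_k=(|a_{5,k}|+|a_{6,k}|)^{1/2}$ and $g_{j,k}=a_{j,k}/f_k$, with $g_{j,k}=0$ if $f_k=0$. Then $|g_{j,k}|\le f_k$, and $(f_k)$ is rapidly decreasing.

For $s\in\R^8$, the following functions of $z_1,\dots,z_4$ therefore belong to $\cE$:
\[
F=\sum_{k\in\cK}f_ke_k,\qquad G_j=\sum_{k\in\cK}g_{j,k}(u)\tilde e_k,\qquad A_j=b_j(u)+\Re(\bar z_4G_j),
\]
\[
C=u\exp\Big(\sum_{j=1}^4(s_jz_j+s_{j+4}\bar z_j)\Big).
\]
We define $X$ by
\begin{equation}\label{X2}
\begin{aligned}
\dot z_j&=i\Omega_j(u)z_j&&(j=1,2,3),\\
\dot z_4&=i\omega_4z_4+iF,\\
\dot z_j&=i(\omega_j+A_j)z_j+iC&&(j=5,6),\\
\dot z_j&=i\omega_jz_j&&(j\ge7).
\end{aligned}
\end{equation}
This is an entire reversible field. It has the form \eqref{ell}, because $k_3\ge2$ on $\cK$.

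With the other variables frozen, the $j$--th equation is a rotation whose speed depends only on $|z_j|$, plus a constant. Hence $X$ is divergence--free. The quantity $u$ is conserved, and once it is fixed the equations are linear when solved in order. Hence $X$ is complete.

\step{Step 3: The first four oscillators.}
Since $D_k\ge1$ on $\R$, the series
\[
W(z_1,z_2,z_3)=\sum_{k\in\cK}\frac{f_ke_k}{D_k(u)}
\]
converges locally uniformly, and it can be differentiated term by term along the flow. As $\dot e_k=i(D_k+\omega_4)e_k$, the variable $v=z_4-W$ satisfies $\dot v=i\omega_4v$. For fixed $(z_1,z_2,z_3)$, the change $z_4\mapsto v$ is a translation, so it preserves Lebesgue measure.

For $r\in(0,\infty)^3\times[0,\infty)$, define $\iota_r\colon\T^4\to\C^4$ by $z_j=r_je^{i\vartheta_j}$ for $j\le3$ and $v=r_4e^{i\vartheta_4}$. Then $u=(r_1r_2r_3)^2$, and the motion is $\dot\vartheta=\nu(u)$. We have
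\[
A_j\circ\iota_r=b_j(u)+\Re(\overline WG_j)+r_4\Re(e^{-i\vartheta_4}G_j).
\]
This function is smooth. Its harmonics are of the form $(h,0)$ with $h\in\Z^3$, or $\pm(k,-1)$ with $k\in\cK$. Its mean is
\begin{equation}\label{mean}
\langle A_j\circ\iota_r\rangle=b_j(u)+\sum_{k\in\cK}\frac{f_k\,g_{j,k}(u)\,u^{3|k|}}{D_k(u)}=\psi_j(u).
\end{equation}

\step{Step 4: Proof of $(a)$.}
For $l\in\Z^4\setminus\{0\}$, the polynomial $l\cdot\nu(u)$ does not vanish at $u=0$. Together with Lemma \ref{dio}, this shows that for almost every $r\in(0,\infty)^4$ the vector $\Omega(u)$ is Diophantine and $\nu(u)$ is non--resonant. Fix such an $r$. Let $m=\lfloor\log_2u\rfloor$ and $j=j(m)$.

Since $(k,-1)\cdot\nu(u)=D_k(u)\ge1$ for $k\in\cK$, there is a smooth real function $S$ on $\T^4$ with
\[
\nu\cdot\partial_\vartheta S=A_j\circ\iota_r-\psi_j(u).
\]
By \eqref{res}, $\omega_j+\psi_j(u)=l\cdot\nu(u)$ for some $l=(l_1,0,0,l_4)\in\Z^4$. Put $E(\vartheta)=e^{-i(l\cdot\vartheta+S(\vartheta))}$. Along any orbit lying over $\iota_r(\T^4)$,
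\[
\frac d{dt}\big(E(\vartheta)z_j\big)=i\,E(\vartheta)\,C(\iota_r(\vartheta)).
\]
By Weyl's equidistribution theorem,
\[
\lim_{|t|\to\infty}\frac{|z_j(t)|}{|t|}=|\gamma(r,s)|,\qquad \gamma(r,s):=\langle E\cdot C\circ\iota_r\rangle .
\]
In particular $|\gamma|$ is a Borel function of $(r,s)$.

The function $\gamma(r,\cdot)$ is entire. If it vanished identically on $\R^8$, then $\langle E\cdot P\circ\iota_r\rangle=0$ for every polynomial $P$ in $z_1,\bar z_1,\dots,z_4,\bar z_4$. But $\iota_r$ is injective, so by the Stone--Weierstrass theorem $\overline E$ is a uniform limit of functions $P\circ\iota_r$. This would give $\langle|E|^2\rangle=0$, which is absurd.

Hence the zero set of $\gamma(r,\cdot)$ is null. By Fubini's theorem, almost every $s$ is such that $\gamma(r,s)\ne0$ for almost every $r$. The same argument applies on the slice $\{r_1=1\}$. We fix $s$ with both properties. This proves $(a)$.

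\step{Step 5: Proof of $(b)$.}
Let $\Phi\colon\T^n\to\R^{2d}$ parametrize a Kronecker torus with frequency $\alpha\in\R^n$. We regard functions of $z$ as functions of $x\in\T^n$ through $\Phi$. The function $u$ is constant.

Let $V\subset\R$ be the $\Q$--span of $\omega_4$, of $\omega_7,\dots,\omega_d$, and of those $\Omega_j(u)$, $j\le3$, for which $z_j\not\equiv0$. Then $\dim V\le d-2$. Put
\[
\Lambda=\{l\in\Z^n:l\cdot\alpha\in V\},\qquad \mathbb G=\{g\in\T^n:e^{il\cdot g}=1\ \text{ for all }l\in\Lambda\}.
\]
The group $\Z^n/\Lambda$ is torsion--free. So $\mathbb G$ is a connected subtorus, and
\begin{equation}\label{dim}
n=\operatorname{rank}\Lambda+\dim\mathbb G\le\dim V+\dim\mathbb G .
\end{equation}

Each of $z_1,z_2,z_3,v,z_7,\dots,z_d$ is either zero or a continuous eigenfunction of the linear flow with frequency in $V$. Each is therefore a multiple of some $e^{il\cdot x}$ with $l\in\Lambda$. Hence these functions are $\mathbb G$--invariant, and so are $z_4$, $A_5$, $A_6$ and $C$.

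Let $j\in\{5,6\}$, let $\xi$ be a non--trivial character of $\mathbb G$, and put
\[
Y(x)=\int_{\mathbb G}z_j(x+g)\,\overline{\xi(g)}\,dg .
\]
We say that $\xi$ \emph{occurs} in $z_j$ if $Y\not\equiv0$. Suppose that it does. Averaging \eqref{X2} against $\bar\xi$ removes the term $C$, so $\dot Y=i(\omega_j+A_j)Y$. Hence $|Y|$ is a non--zero constant, and
\[
Y=|Y|\,e^{i(l\cdot x+H(x))}
\]
for some $l\in\Z^n$ and some continuous $H\colon\T^n\to\R$. Comparing the mean speeds of the argument gives
\begin{equation}\label{wind}
l\cdot\alpha=\omega_j+\overline{A}_j ,
\end{equation}
where $\overline A_j$ denotes the time average of $A_j$. This determines $l$.

Moreover $Y(x+g)=\xi(g)Y(x)$, so $\xi(g)e^{-il\cdot g}=e^{i(H(x+g)-H(x))}$. The left--hand side is thus a null--homotopic character of the torus $\mathbb G$, and so it is trivial. It follows that at most one non--trivial character occurs in $z_j$. None occurs if $\omega_j+\overline A_j\in V$, since then $l\in\Lambda$ by \eqref{wind}.

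An element $g\in\mathbb G$ in the kernel of all characters that occur satisfies $\Phi(\cdot+g)=\Phi$, so $g=0$. Therefore $\dim\mathbb G$ is at most the number of those characters, and in particular $\dim\mathbb G\le2$. If $\dim V\le d-3$, then \eqref{dim} gives $n\le d-1$.

If $\dim V=d-2$, then $u>0$ and $\nu(u)$ is non--resonant. By \eqref{mean}, $\overline A_j=\psi_j(u)$. By \eqref{res}, $\omega_j+\overline A_j\in V$ for at least one $j\in\{5,6\}$. Hence $\dim\mathbb G\le1$, and again $n\le d-1$.

Part $(c)$ is proved in Appendix \ref{app}. \qed

\subsection{Proof of Corollary \ref{Cor}}
Take $d=n+1$ and $\omega=(1,\rho)$. Let $\phi^t$ be the flow of the field of Theorem \ref{T1} in case $(a)$, and of the field \eqref{X2} in case $(b)$. In both cases $\dot z_1=iz_1$, so we can define $f$ by
\[
\phi^{2\pi}(1,z')=(1,f(z')),\qquad z'=(z_2,\dots,z_d).
\]
On $\{|z_1|=1\}$, the other equations read $\dot z_j=i\omega_jz_j+O(|z'|^2)$. Hence $f$ is real--analytic near $0$, fixes $0$, and has the required derivative there. It is reversible, because $\overline{\phi^t(\bar z)}=\phi^{-t}(z)$ and the section $\{z_1=1\}$ is invariant under conjugation.

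$(a)$ Choose an open neighborhood $U$ of $0$ so small that $\phi^t(\{1\}\times U)\subset\Delta$ for $0\le t\le2\pi$. Let $N$ be the set of points whose forward $f$--orbit stays in $U$. The map $(t,z')\mapsto\phi^t(1,z')$ is a diffeomorphism from $(0,2\pi)\times U$ onto an open subset of $\{I_1=1\}$. By Step 5 of the proof of Theorem \ref{T1}, it sends $(0,2\pi)\times N$ into a null set. Hence $N$ is null.

$(b)$ The map $f$ is defined everywhere, by completeness. It preserves volume, because the time--dependent field for $z'$ is divergence--free. Almost every orbit tends to infinity, by the choice of $s$ on the slice $\{r_1=1\}$ in Step 4 of the proof of Theorem \ref{T2}. \qed

\appendix
\section{The formal normal form in Theorem \ref{T2}}\label{app}

We first prove $(c)$ for the field \eqref{X2}, where $\omega_1=1$. All series in this appendix are formal power series at the origin.

Since $D_k(0)\ge1$ and $e_k$ has degree $|k|\ge2$, the series $W$ is well defined, and $z_4\mapsto v=z_4-W$ is a formal change of coordinates tangent to the identity. Let $L$ be the derivative along the flow, acting on series in $z_1,z_2,z_3,v$ and their conjugates. Call \emph{weight} of a monomial the vector $l\in\Z^4$ of differences between the exponents of these four variables and those of their conjugates. Then $L$ multiplies a monomial of weight $l$ by $i\,l\cdot\nu(u)$.

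Since $\omega$ is non--resonant, $l\cdot\nu(u)$ is invertible in $\R[[u]]$ for $l\ne0$. Likewise $l\cdot\nu(u)-\omega_j$ is invertible for all $l$ and $j=5,6$. Hence $L$ is invertible on series with no term of weight zero, and $L-i\omega_j$ is invertible on all series.

By the computation in \eqref{mean}, the part of weight zero of $A_j$ is $\mathrm T\psi_j=0$. We may therefore put, for $j=5,6$,
\[
S_j=L^{-1}A_j,\qquad y_j=e^{-iS_j}z_j-(L-i\omega_j)^{-1}\big(ie^{-iS_j}C\big).
\]
Then $y_j=z_j+O(|z|^2)$, and \eqref{X2} gives $\dot y_j=i\omega_jy_j$. In the coordinates $(z_1,z_2,z_3,v,y_5,y_6,z_7,\dots,z_d)$, the field takes the form stated in $(c)$.

For general $\omega_1$, we build the field for the vector $\omega/\omega_1$ and multiply it by $\omega_1$. To obtain exactly the coefficients displayed in $(c)$, we carry out this construction with the curve
\[
\Omega(u)=\omega_1^{-1}(\omega_1,\ \omega_2+u,\ \omega_3+u^2).
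\]
Put $\kappa=|\omega_1|^{-1}$. In \S\ref{prel} one then replaces $k_3$ by $\operatorname{sign}(\omega_1)k_3$ in the definitions of $\cK$ and $Z_n$, and the leading coefficient in \eqref{fact} becomes $\kappa|k_3|$. In the proof of Lemma \ref{zeros}, $\xi$ still runs through $\frac1{2K}\Z$, while $\sigma$ runs through a coset of $\frac1{\kappa K}\Z$. The lemma therefore holds for all $n$ larger than a constant depending on $B$ and $\kappa$. In the proof of Lemma \ref{dio}, the measure bounds are multiplied by a constant depending on $\kappa$. Nothing else in \S\ref{prel}, in the proof of Theorem \ref{T2} or in the computation above changes. \qed

\begin{thebibliography}{EFK2}
\bibitem[BP]{BP} Yu.~N. Bibikov and V.~A. Pliss, On the existence of invariant tori in a neighborhood of the zero solution of a system of ordinary differential equations, \emph{Differential Equations} 3 (1967).
\bibitem[BHS]{BHS} H.~W. Broer, G.~B. Huitema and M.~B. Sevryuk, \emph{Quasi--periodic motions in families of dynamical systems}, Lecture Notes in Math. 1645, Springer, 1996.
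\bibitem[De]{De} A. Denjoy, Sur les s\'eries de fractions rationnelles, \emph{Bull. Soc. Math. France} 52 (1924).
\bibitem[EFK1]{EFK1} L.~H. Eliasson, B. Fayad and R. Krikorian, KAM--tori near an analytic elliptic fixed point, \emph{Regul. Chaotic Dyn.} 18 (2013).
\bibitem[EFK2]{EFK2} L.~H. Eliasson, B. Fayad and R. Krikorian, Around the stability of KAM tori, \emph{Duke Math. J.} 164 (2015), 1733--1775.
\bibitem[FF]{FF} G. Farr\'e and B. Fayad, Instabilities for analytic quasi--periodic invariant tori, arXiv:1912.01575.
\bibitem[FS]{FS} B. Fayad and M. Saprykina, Isolated elliptic fixed points for smooth Hamiltonians, \emph{Contemp. Math.} 692 (2017).
\bibitem[He]{He} M. Herman, Some open problems in dynamical systems, \emph{Doc. Math.}, Extra Volume ICM 1998, II, 797--808.
\bibitem[MS]{MS} S. Marmi and D. Sauzin, Quasianalytic monogenic solutions of a cohomological equation, \emph{Mem. Amer. Math. Soc.} 164 (2003).
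\bibitem[Mo]{Mo} J. Moser, Convergent series expansions for quasi--periodic motions, \emph{Math. Ann.} 169 (1967), 136--176.
\bibitem[R\"u]{Ru} H. R\"ussmann, \"Uber die Normalform analytischer Hamiltonscher Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung, \emph{Math. Ann.} 169 (1967), 55--72.
\bibitem[Se]{Se} M.~B. Sevryuk, \emph{Reversible systems}, Lecture Notes in Math. 1211, Springer, 1986.
\bibitem[Sib]{Sib} R.~V. Sibilev, A uniqueness theorem for Wolff--Denjoy series, \emph{St. Petersburg Math. J.} 7 (1996).
\bibitem[St]{St} L. Stolovitch, A KAM phenomenon for singular holomorphic vector fields, \emph{Publ. Math. IH\'ES} 102 (2005).
\bibitem[Wo]{Wo} J. Wolff, Sur les s\'eries $\sum A_k/(z-\alpha_k)$, \emph{C. R. Acad. Sci. Paris} 173 (1921).
\bibitem[Yu]{Yu} X. Yuan, Invariant Lagrangian tori near a Diophantine elliptic fixed point, arXiv:2612.40898.
\end{thebibliography}

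\end{document}
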